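\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Th}{\hat{\mathbb{T}}^\circ}
\newcommand{\tto}{\dashrightarrow}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fs}{\omega_{FS}}
\newcommand{\en}[1]{\|#1\|_T}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\ord}{ord}

\title[Equilibrium measure and entropy for toric surface maps]{Equilibrium measure and entropy for toric surface maps: a short proof}
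\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diller and Roeder showed that many plane rational maps preserving the invariant two form on the algebraic torus have a mixing measure whose entropy is the logarithm of the first dynamical degree. We give a short proof of their theorem. The measure is a limit of smooth forms wedged with a single invariant current, and one energy estimate controls the limit. The entropy is bounded below by gluing plurisubharmonic functions along orbits. The argument needs no continuity of potentials, no laminar or woven currents, no Yomdin theory and no earlier equidistribution theorem.
\end{abstract}

\maketitle

\section{Introduction}

Write $\T=(\C^*)^2\subset\bP^2$ for the algebraic torus and $\eta=\frac{dx_1\wedge dx_2}{x_1x_2}$ for its invariant two form. A rational map $f:\bP^2\tto\bP^2$ is \emph{toric} when $f^*\eta$ is a non-zero constant multiple of $\eta$. Its \emph{first dynamical degree} is
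$$
\lambda_1(f)=\lim_{n\to\infty}\deg(f^n)^{1/n},
$$
its \emph{topological degree} $\lambda_2(f)$ counts the preimages of a general point, and $f$ has \emph{small topological degree} when $\lambda_2(f)<\lambda_1(f)$. Bell, Diller and Jonsson \cite{BDJ} found toric maps for which $\lambda_1(f)$ is transcendental. Diller and Roeder \cite{DR2} showed that $\htop(f)=\log\lambda_1(f)$ for those of small topological degree, so the entropy of a rational map can be the logarithm of a transcendental number. Our purpose is to give a short proof of the general theorem behind this.

The statement involves the \emph{toric limit surface} $\Th$, a non-compact complex manifold made of $\T$ and one \emph{pole} $C_\tau\cong\C^*$ for each rational ray $\tau\subset\R^2$. A toric map extends meromorphically to $\Th$, where it has
\begin{itemize}
\item a finite indeterminacy set $\ind(f)$;
\item a finite union $\exc(f)$ of contracted curves;
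\item a \emph{tropicalization} $A_f:\R^2\to\R^2$, which is piecewise linear, positively homogeneous and satisfies $f(C_\tau)=C_{A_f(\tau)}$.
\end{itemize}
The map is \emph{internally stable} if $f^n(\exc(f))\cap\ind(f)=\emptyset$ for all $n\geq1$. When $A_f$ is a homeomorphism, its rotation number is that of the induced map on the circle of rays.

\begin{thm}[{\cite[Theorem 1.2]{DR2}}]\label{thm:main}
Suppose that a toric map $f$ is internally stable and has small topological degree, that $A_f$ is a homeomorphism whose rotation number is irrational, and that $\ind(f)\cap\T=\emptyset$. Then $\Th$ carries a Borel probability measure $\mu$ such that
\begin{enumerate}
\item $\mu$ gives no mass to any properly embedded curve in $\Th$;
\item $\mu$ is invariant and mixing for $f$;
\item $h_\mu(f)=\log\lambda_1(f)$.
\end{enumerate}
Moreover, $\htop(f)=\log\lambda_1(f)$.
\end{thm}

These hypotheses are in force throughout, and we abbreviate $\lambda=\lambda_1(f)$, $\lambda_2=\lambda_2(f)$ and $A=A_f$.

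\subsection{Proof of the main result}
In \cite{DR2} the measure is the product of two singular currents $T^*$ and $T_*$. That proof shows that potentials of $T^*$ are continuous off a discrete set, and follows the mass of the product through all toric compactifications by means of a weak notion of energy. It derives mixing from a uniform version of the equidistribution theorem of \cite{DR1}. Finally it shows that the product is a geometric intersection of laminar and woven currents, so that the main theorem of \cite{DDG3} computes the entropy.

We use none of these steps. From the literature on rational maps we take only the basic structure of toric maps (Theorem \ref{thm:basic} and \eqref{eq:stable}) and the general upper bound for entropy \cite{DS}. The rest is standard pluripotential theory, as in \cite{Dem}, and elementary ergodic theory. There are three parts.

\subsubsection{One invariant current}
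Pullback and pushforward act on convex homogeneous functions on $\R^2$ by a composition operator plus a positive operator of finite rank. Positivity gives eigenfunctions and a spectral gap. From these we get a current $T$ with $f_*T=\lambda T$ whose potentials are finite on $\ind(f)$, and a K\"ahler form $\omega$ on $\T$ with $\lambda^{-1}f^*\omega=\omega+dd^cu$.

\subsubsection{One energy estimate}
The measures $\mu_k=\lambda^{-k}f^{k*}\omega\wedge T$ need no intersection theory, because the first factor is smooth off a curve. We show that $\int du\wedge d^cu\wedge T<\infty$, and deduce
$$
\Big|\int\phi\,d\mu_{k+1}-\int\phi\,d\mu_k\Big|\leq C\lambda^{-k/2}\Big(\int d\phi\wedge d^c\phi\wedge T\Big)^{1/2}.
$$
Taking $\phi$ to be a test function shows that $\mu_k$ converges. Taking $\phi$ to be a cutoff function shows that no mass escapes to curves or to infinity. Taking $\phi=(\alpha\circ f^n)\beta$ reduces mixing to a uniqueness property of $T$.

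\subsubsection{Entropy by gluing}
The positive forms $S=\omega+dd^cw$ with $-1\leq w\leq0$ have uniformly bounded mass against $T$. Globally, pulling back by $f^m$ multiplies mass by $\lambda^m$. But on a ball of radius $r$ that $f^m$ maps into a fixed compact set, $f^{m*}S$ is dominated by $C|\log r|$ times another form of the same kind. At most points one can take $|\log r|=e^{\epsilon m}$. Repeating this along orbits shows that the points sharing a typical itinerary of length $n$ have mass not much more than $\lambda^{-n}$.

\subsection{Context and related work}
Theorem \ref{thm:main} is a case of a conjecture of Guedj \cite[Conjecture 3.2]{Gue}. For surface maps of small topological degree that have an algebraically stable model and satisfy an energy condition, the corresponding result is due to Bedford and Diller \cite{BD}, Dujardin \cite{Duj}, and Diller, Dujardin and Guedj \cite{DDG2,DDG3}. By \cite{DL}, the maps considered here have no stable model. Luo and Zhou \cite{LZ} recently gave a criterion for uniqueness of measures of maximal entropy; it does not address existence.

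The closest earlier work is \cite{DR2}, and several of its ideas remain in our proof. Theorems \ref{thm:action} and \ref{thm:T} below are versions of results in \cite[\S4]{DR2}, which we prove afresh, and the geometric decay of energy is the mechanism of \cite[\S7]{DR2}. Energy relative to a current, and its link with finiteness of potentials at indeterminate points, come from \cite{BD,DDG2}. Invariant classes were obtained in \cite{DR1} from the spectral theory of \cite{BFJ}, which we replace by Schauder's theorem and Doeblin's argument for Markov chains. The outline of the proof of mixing is that of Bedford and Smillie \cite{BS} and Sibony \cite{Sib}.

Entropy can also be bounded below by combining Yomdin's theorem \cite{Yom} with Misiurewicz's proof of the variational principle \cite{Mis}. This was done in \cite{BS} for H\'enon maps, and by De Th\'elin and Vigny \cite{DTV} for meromorphic maps under an integrability hypothesis. We keep Misiurewicz's subadditivity argument and Yomdin's device of working with a high iterate at a small scale. The two constructions in Lemma \ref{lem:glue} are familiar from the theory of capacity \cite{BT}, but we have not seen them used as a substitute for Yomdin's theorem. We do not recover the continuity of potentials or the geometric product structure, which are additional results of \cite{DR2}.

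\subsection{Organization of the paper}
\begin{itemize}
\item \S\ref{sec:surfaces} and \S\ref{sec:maps} set up notation for toric surfaces and toric maps.
\item \S\ref{sec:push} constructs $T$ and proves its uniqueness property.
\item \S\ref{sec:energy} proves the energy estimate.
\item \S\ref{sec:measure} constructs $\mu$.
\item \S\ref{sec:dynamics} proves that $\mu$ is mixing and computes its entropy.
\end{itemize}

\section{Toric surfaces and homogeneous currents}\label{sec:surfaces}

All currents have bidegree $(1,1)$, and $dd^c\log|z|$ is the unit point mass. The letter $C$ without a subscript denotes a constant that may change from line to line. A \emph{Zariski open set} will mean the complement in $\T$ of finitely many algebraic curves, and a property holds \emph{generically} if it holds on such a set. We often use that a plurisubharmonic (psh) function extends across a curve near which it is bounded above, and that a positive closed current cannot charge a curve containing a point where its potentials are finite.

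Let $\Log(x)=(-\log|x_1|,-\log|x_2|)$. For a smooth projective toric surface $X$, let $X^\circ$ be the complement of the $\T$-fixed points. The sets $X^\circ$ grow as fixed points are blown up, and $\Th$ is their union. An irreducible curve in $\Th$ is either a pole or \emph{internal}, i.e.\ compact and defined in $\T$ by a Laurent polynomial; see \cite[\S3]{DR1}. Let $v_\tau$ be the primitive integer vector on a rational ray $\tau$. Near any point of $\Th$ we have
\begin{equation}\label{eq:local}
\Log=(-\log|s|)\,v+O(1),
\end{equation}
where $s$ is a local equation for $C_\tau$ and $v=v_\tau$ if the point lies in $C_\tau$, and $s=1$, $v=0$ if it lies in $\T$. A subset of $\T$ is relatively compact in $\Th$ exactly when its image under $\Log$ is within bounded distance of finitely many rational rays.

A \emph{support function} is a convex, positively homogeneous $\psi:\R^2\to\R$. It is Lipschitz, so by \eqref{eq:local} the current
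$$
\bar T_\psi:=dd^c(\psi\circ\Log)+\sum_\tau\psi(v_\tau)[C_\tau]
$$
has bounded psh local potentials $\psi\circ\Log+\psi(v)\log|s|$ everywhere on $\Th$. Two currents on $\Th$ are \emph{cohomologous} if they differ by $dd^cw$ with $w\in L^1_{loc}(\Th)$. A positive closed current $S$ on $\Th$ restricts to $(\bP^2)^\circ$ and then extends to $\bP^2$. The mass $\deg S$ of the extension depends only on the cohomology class of $S$, and
\begin{equation}\label{eq:deg}
\deg\bar T_\psi=\psi(1,0)+\psi(0,1)+\psi(-1,-1).
\end{equation}

\begin{lem}\label{lem:unique}
If $\bar T_\psi-\bar T_{\psi'}=dd^cw$ on $\Th$, then $\psi-\psi'$ is linear and $w$ is constant.
\end{lem}

\begin{proof}
The function $w$ is locally bounded on $\Th$, hence bounded over each rational ray. Since $w-(\psi-\psi')\circ\Log$ is pluriharmonic on $\T$, its mean over $\Log^{-1}(t)$ is affine in $t$. So $\psi-\psi'$ differs from a linear function by a homogeneous function that is bounded on every rational ray, and therefore zero. Then $w$ is pluriharmonic on $(\bP^2)^\circ$, and so constant by Hartogs' theorem.
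\end{proof}

If $\varphi$ is psh on $\T$, then $\hat\varphi(t):=\max_{\Log^{-1}(t)}\varphi$ is convex. So as $R\to\infty$ the quotient $(\hat\varphi(Rt)-\hat\varphi(0))/R$ increases to a convex homogeneous function $\psi_\varphi(t)\in\R\cup\{\infty\}$, and
\begin{equation}\label{eq:growth}
\varphi\leq\psi_\varphi\circ\Log+\hat\varphi(0).
\end{equation}

Finally, let $E=\{P=0\}$ be an irreducible internal curve. Let $\Delta$ be the Newton polygon of $P$, choose $m_0$ in its relative interior, and put
$$
\psi_E(t)=\max_{m\in\Delta}\langle m_0-m,t\rangle,\qquad\gamma_E=\max_{m\in\Delta}\log|x^m|-\log|P|.
$$
Then $\psi_E\geq0$ vanishes on at most two rays, and $\psi_E\circ\Log-\gamma_E$ is pluriharmonic on $\T\setminus E$. If $E\subset X^\circ$, then near each point of $X$ we have $\gamma_E=-\log|s|+O(1)$ for a local equation $s$ of $E$. So $\gamma_E$ is bounded below, and bounded outside any neighborhood of $E$.

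\section{Toric maps}\label{sec:maps}

The following facts are proved in \cite[\S4]{DR1}, building on \cite{DL}.

\begin{thm}\label{thm:basic}
A toric map $f=(f_1,f_2)$ extends to a meromorphic self-map of $\Th$ with these properties.
\begin{enumerate}
\item $\ind(f)$ is finite, and its image is a finite union of internal curves.
\item $\exc(f)$ is a finite union of internal curves, each sent to a point of a pole. All other internal curves are sent onto internal curves.
\item $A_f(v_\tau)=(\ord_{C_\tau}f_1,\ord_{C_\tau}f_2)$ and $f(C_\tau)=C_{A_f(\tau)}$ for every rational ray $\tau$. If $A_f$ is a homeomorphism, each of its finitely many linear pieces has determinant $\pm\lambda_2(f)$.
\end{enumerate}
\end{thm}

Put $I^+=\ind(f)$ and $I^-=f(\exc(f))$. Both are finite and disjoint from $\T$. By internal stability, the countable set $I^-_\infty=\bigcup_{n\geq0}f^n(I^-)$ is disjoint from $I^+$. The hypothesis on the rotation number says that no ray is periodic under $A$.

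The zeros and poles of $f_1,f_2$ in $\T$ lie in $\exc(f)$. Factoring $f_1$ and $f_2$ therefore gives
\begin{equation}\label{eq:trop}
\Log\circ f=A\circ\Log+\sum_{E\subset\exc(f)}\gamma_E\,v_E+\mathrm{const},\qquad v_E:=(\ord_Ef_1,\ord_Ef_2).
\end{equation}
Indeed, factoring gives this identity with some continuous homogeneous map in place of $A$, and comparing the two sides at a general point of each pole identifies that map with $A$. Since $A^{-1}$ is Lipschitz, it follows that outside any neighborhood of $\exc(f)$,
\begin{equation}\label{eq:approx}
\Log\circ f=A\circ\Log+O(1)\quad\text{and}\quad\Log=A^{-1}\circ\Log\circ f+O(1).
\end{equation}

Let $\Gamma\subset\Th\times\Th$ be the graph of $f$, with projections $\pi_1,\pi_2$. The first is proper because $f$ is meromorphic, and the second is proper by \eqref{eq:approx} and compactness of $\exc(f)$. The set $f^{-1}(q):=\pi_1\pi_2^{-1}(q)$ is finite for $q\notin I^-$.

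\begin{lem}\label{lem:preimage}
If $q\in C_\tau\setminus I^-_\infty$, then $f^{-1}(q)\subset C_{A^{-1}(\tau)}\setminus I^-_\infty$.
\end{lem}

\begin{proof}
Let $y\in f^{-1}(q)$, and let $D$ be a component through $(y,q)$ of the curve $\pi_2^{-1}(C_\tau)$. Since $q\notin I^-$, the map $\pi_2$ sends $D$ onto $C_\tau$. By Theorem \ref{thm:basic}, $\pi_1(D)$ is neither a point nor an internal curve, so it is $C_{A^{-1}(\tau)}$. If $y$ were in $I^-_\infty$, then $y\notin I^+$ and $q=f(y)\in I^-_\infty$.
\end{proof}

\section{Pushing forward and pulling back}\label{sec:push}

Replacing $\Gamma$ by a desingularization obtained by blowing up $\Th$ over $I^+$, define $f^*=\pi_{1*}\pi_2^*$ and $f_*=\pi_{2*}\pi_1^*$ on positive closed currents on $\Th$. These operators are compatible, via $dd^c$, with the operators $f^*w=w\circ f$ and $f_*w(x)=\sum_{f(y)=x}w(y)$ on potentials. So they preserve the relation of being cohomologous. By \cite[Proposition 8.6]{DR1}, internal stability is equivalent to
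\begin{equation}\label{eq:stable}
(f^n)^*=(f^*)^n\quad\text{and}\quad(f^n)_*=(f_*)^n\quad\text{for all }n\geq1.
\end{equation}

\subsection{The action on homogeneous currents}
We treat both operators at once, writing $F$ for either one.
\begin{itemize}
\item For $F=f^*$, let $I=I^+$ and $L_0\psi=\psi\circ A$, and let the $E_k$ be the components of $\exc(f)$.
\item For $F=f_*$, let $I=I^-$ and $L_0\psi=\lambda_2\,\psi\circ A^{-1}$, and let the $E_k$ be the components of $f(I^+)$.
\end{itemize}

\begin{thm}\label{thm:action}
There are functionals $\ell_k$, each a finite sum of evaluations $\psi\mapsto\psi(v)$, such that for every support function $\psi$ the functions
$$
L\psi:=L_0\psi+\sum_k\ell_k(\psi)\psi_{E_k},\qquad
u_\psi:=F(\psi\circ\Log)-(L_0\psi)\circ\Log-\sum_k\ell_k(\psi)\gamma_{E_k}
$$
have the following properties.
\begin{enumerate}
\item $u_\psi$ is bounded above, and it is bounded outside any neighborhood of $I$.
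\item $L\psi$ is a support function, and $F\bar T_\psi=\bar T_{L\psi}+dd^cu_\psi$ on $\Th$.
\item If $F=f^*$ and $z$ is a local coordinate centered at $p\in I^+$, then $|u_\psi|\leq C\,|\log\|z\||$ near $p$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a toric surface $X$ such that $X^\circ$ contains $I$ and all the $E_k$. We study $\delta=F(\psi\circ\Log)-(L_0\psi)\circ\Log$ near a point $q\in X\setminus I$. If $q\notin\bigcup E_k$, then $\delta$ is bounded near $q$ by \eqref{eq:approx}. For $F=f_*$ we use here that the total image of $\exc(f)$ lies in $I^-\cup f(I^+)$, so that preimages of points near $q$ stay away from $\exc(f)$.

Now let $q\in\bigcup E_k$. If $F=f_*$, write \eqref{eq:local} with data $s_i,v_i$ near each point $y_i$ of the finite set $f^{-1}(q)$. For generic $x$ near $q$, let $\sigma_i(x)$ be the product of the values of $s_i$ at the preimages of $x$ near $y_i$. It is bounded, so it extends holomorphically. If $F=f^*$, take the single point $y_1=f(q)$ and $\sigma_1=s_1\circ f$. In both cases
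$$
F(\psi\circ\Log)=-\sum_i\psi(v_i)\log|\sigma_i|+O(1).
$$
Applying \eqref{eq:local} also at $q$, we find that $\delta=-\sum_Dc_D\log|s_D|+O(1)$, a finite sum over irreducible curve germs $D=\{s_D=0\}$ at $q$. By the previous paragraph, $c_D=0$ unless $D$ lies in some $E_k$. The coefficient is locally constant along the regular part of $E_k\setminus I$, which is connected. We call its value $\ell_k(\psi)$. At a general point of $E_k$ it equals $\sum_i\psi\big((\ord_{E_k}\sigma_i)v_i\big)$, so $\ell_k$ has the stated form. With this choice $u_\psi$ is locally bounded on $X\setminus I$, hence bounded outside any neighborhood of $I$.

The function
$$
\varphi:=(L\psi)\circ\Log+u_\psi=F(\psi\circ\Log)+\sum_k\ell_k(\psi)(\psi_{E_k}\circ\Log-\gamma_{E_k})
$$
is generically psh and locally bounded on $\T$, so it extends to a psh function on $\T$. A small neighborhood of $I$ lies over a bounded neighborhood of finitely many rays, and $\psi_\varphi=L\psi$ on all other rays. Being convex, $\psi_\varphi$ is then finite, continuous and equal to $L\psi$ everywhere. So $L\psi$ is a support function, and $u_\psi$ is bounded above by \eqref{eq:growth}. The two sides of the identity in (2) are now positive closed currents that agree generically. Neither charges a curve, since $\bar T_\psi$ and $\bar T_{L\psi}$ have bounded potentials and $u_\psi$ is locally bounded off $I$. So they are equal.

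For (3), note that $\ell_k(\psi)=\psi(v_{E_k})$ by \eqref{eq:trop}. By \eqref{eq:local} and \eqref{eq:trop}, near $p$ we have
$$
u_\psi=\psi\Big(\sum_i\gamma_iv_i\Big)-\sum_i\gamma_i\psi(v_i)+O(1),\qquad\gamma_i=-\log|s_i|\geq0.
$$
Here the $v_i$ are fixed vectors, and the $s_i$ are local equations for the pole and the exceptional curves through $p$. Since $\psi$ is Lipschitz and homogeneous, $|u_\psi|$ is at most $C$ plus $C$ times the second largest $\gamma_i$. Two distinct curves meet in isolated points, so the Nullstellensatz gives $\min\{\gamma_i,\gamma_j\}\leq C|\log\|z\||$ for $i\neq j$.
\end{proof}

The formula for $L$ defines a positive operator on all continuous homogeneous functions, which we identify with functions on the unit circle.

\begin{cor}\label{cor:eigen}
For either choice of $F$, there is a support function $\psi$, positive off the origin, such that $L\psi=\lambda\psi$.
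\end{cor}

We denote this function by $\psi^+$ when $F=f^*$ and by $\psi^-$ when $F=f_*$.

\begin{proof}
The non-negative support functions with mean $1$ on the circle form a compact convex set, and $L\psi\geq L_0\psi\neq0$ for each of them. Schauder's fixed point theorem gives one with $L\psi=\lambda'\psi$ and $\lambda'>0$. Since $L_0\psi\leq\lambda'\psi$, the convex cone $\{\psi=0\}$ is mapped into itself by $A$ or by $A^{-1}$. If this cone contained a ray, its rays would form a closed arc or an opposite pair, and one of them would be periodic. So $\psi>0$ off the origin.

Let $\psi_0=\psi_E$ for the line $E=\{1+x_1+x_2=0\}$. Then $\psi_0$ is positive off the origin, and $\bar T_{\psi_0}$ is cohomologous to the Fubini--Study form $\fs$. By \eqref{eq:stable} and Theorem \ref{thm:action},
$$
\deg(f^n)=\deg F^n\fs=\deg\bar T_{L^n\psi_0}.
$$
As $C^{-1}\psi\leq\psi_0\leq C\psi$ and $L$ is positive, \eqref{eq:deg} shows that the right side is comparable to $(\lambda')^n$. Hence $\lambda'=\lambda$.
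\end{proof}

\begin{lem}\label{lem:gap}
Let $F=f_*$. The distance from $\lambda^{-n}L^n\psi$ to the line $\R\psi^-$, in the sup norm on the circle, tends to $0$ uniformly over all $\psi$ with $|\psi|\leq\psi^-$.
\end{lem}

\begin{proof}
If every $\ell_k$ vanished, then $\lambda_2\,\psi^-\circ A^{-1}=\lambda\psi^-$. Comparing areas of sublevel sets would give $\lambda^2=\lambda_2$, which is false. So there are $v\neq0$ and a curve $E$ such that $L\geq L_0+\Pi$ on non-negative functions, where $\Pi\psi=\psi(v)\psi_E$. For $\psi\geq0$, $N\geq4$ and $i=0,1,2$ we get
$$
L^N\psi\geq L_0^i\,\Pi\,L_0^{N-i-2}\,\Pi\,\psi=\psi(v)\cdot(L_0^{N-i-2}\psi_E)(v)\cdot L_0^i\psi_E.
$$
No ray is periodic, so each orbit of rays meets $\{\psi_E=0\}$ at most twice. Hence the middle factor is positive for large $N$, and $\sum_{i=0}^2L_0^i\psi_E$ is positive on the circle. Thus there are $N$ and $\epsilon>0$ such that
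$$
\lambda^{-N}L^N\psi\geq\epsilon\,\psi(v)\,\psi^-\quad\text{for all }\psi\geq0.
$$
If $a\psi^-\leq\psi\leq b\psi^-$, apply this to $\psi-a\psi^-$ and $b\psi^--\psi$. It shows that $\lambda^{-N}L^N$ multiplies the oscillation of $\psi/\psi^-$ by at most $1-\epsilon\psi^-(v)<1$. Since $\lambda^{-1}L$ does not increase this oscillation, the lemma follows.
\end{proof}

\subsection{The forward equilibrium current}
Write $\bar T=\bar T_{\psi^-}$. By Theorem \ref{thm:action}, $\lambda^{-1}f_*\bar T=\bar T+dd^cu^-$, where $u^-\leq0$ is bounded outside any neighborhood of $I^-$. The functions $g_n=\sum_{j<n}\lambda^{-j}f_*^ju^-$ decrease with $n$, and $\bar T+dd^cg_n=\lambda^{-n}f_*^n\bar T\geq0$.

\begin{thm}\label{thm:T}
The $g_n$ converge in $L^1_{loc}(\Th)$ to a function $g\leq0$. The positive closed current $T=\bar T+dd^cg$ satisfies $f_*T=\lambda T$, has finite local potentials at each point of $I^+$, and charges no curve.
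\end{thm}

\begin{proof}
Let $q\in C_\tau\setminus I^-_\infty$. By Lemma \ref{lem:preimage}, the $j$th preimage $Z_j$ of $q$ is a finite subset of $C_{A^{-j}(\tau)}\setminus I^-$. These poles are distinct, so only finitely many of them meet $I^-$. Hence some closed neighborhood of $I^-$ misses every $Z_j$. It follows that $|f_*^ju^-|\leq C\lambda_2^j$ near $q$, where the neighborhood depends on $j$ but $C$ does not. Since $\lambda_2<\lambda$, adding a bounded local potential for $\bar T$ to the $g_n$ gives a decreasing sequence of psh functions whose values at $q$ are bounded below.

So $g_n$ converges, and $T$ has finite potentials at every such $q$. These points include $I^+$ and all but countably many points of each pole. In particular $T$ charges no pole. We also have $\lambda^{-n}f^n_*g=g-g_n$, and the case $n=1$ gives $f_*T=\lambda T$.

Let $m(E)\leq\deg T$ be the coefficient of an internal curve $E$ in $T$. Potentials for $T$ are finite on $I^+$, so $\pi_1^*T$ charges no curve contracted by $\pi_1$. Therefore
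$$
\lambda\,m(E)=\sum_{f(E')=E}\deg(f:E'\to E)\,m(E')\leq\lambda_2\sup m,
$$
and hence $\sup m=0$.
\end{proof}

The next result is needed only for mixing.

\begin{thm}\label{thm:rigid}
Let $(S_n)_{n\geq0}$ be positive closed currents on $\Th$ with $S_n\leq T$ and $f_*S_{n+1}=\lambda S_n$. Then $S_0$ is a multiple of $T$.
\end{thm}

\begin{proof}
We claim that each closed current $S$ with $0\leq S\leq T$ can be written as
\begin{equation}\label{eq:decomp}
S=\bar T_\psi+dd^cw,\qquad|\psi|\leq C\psi^-,\qquad g-C\leq w\leq0,
\end{equation}
with $C$ independent of $S$. Since $\deg S\leq\deg T$, there is a psh potential $\varphi$ for $S$ on $\C^2$ with $\hat\varphi(0)=0$ and $\varphi\leq(\deg T)\log^+\max_i|x_i|$. Such functions form a bounded family in $L^1_{loc}$. Put $\psi=\psi_\varphi$ and $w=\varphi-\psi\circ\Log$. Then $|\psi|\leq C\psi^-$, and $w\leq0$ by \eqref{eq:growth}. So $\bar T_\psi+dd^cw$ is positive on $\Th$ and equals $S$ on $\T$. If it contained $\epsilon[C_\tau]$ with $\epsilon>0$, we would have $\hat\varphi(Rv_\tau)\leq R\psi(v_\tau)-\epsilon R+O(1)$, against the definition of $\psi$. So it equals $S$ on $\Th$.

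Likewise $T-S=\bar T_{\psi'}+dd^cw'$ with $w'\leq0$. By Lemma \ref{lem:unique}, $w+w'-g$ is a constant, and the $L^1$ bounds on the potentials bound this constant uniformly. Hence $w\geq g-C$, which proves the claim.

Write $S_n=\bar T_{\psi_n}+dd^cw_n$ as in \eqref{eq:decomp}. Since $S_0=\lambda^{-n}f_*^nS_n$, Theorem \ref{thm:action} and Lemma \ref{lem:unique} show that $\psi_0-\lambda^{-n}L^n\psi_n$ is linear for every $n$. By Lemma \ref{lem:gap}, $\psi_0$ lies in the closure of the span of $\psi^-$ and the linear functions, hence in that span. The same holds for every $\psi_n$. So $\bar T_{\psi_n}=c_n\bar T$, where $c_n=\deg S_n/\deg T\in[0,1]$. Consequently
$$
S_0-c_nT=dd^c\big(\lambda^{-n}f_*^n(w_n-c_ng)\big).
$$
The potential on the right is bounded in absolute value by
$$
\lambda^{-n}f_*^n(C+|g|)=C(\lambda_2/\lambda)^n+|g-g_n|,
$$
which tends to $0$ in $L^1_{loc}$. Thus $S_0=\lim c_nT$.
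\end{proof}

\section{Wedge products and energy}\label{sec:energy}

Let $\tilde\psi$ be the convolution of $\psi^+$ with a Gaussian. It is smooth, has positive definite Hessian, and differs from $\psi^+$ by a bounded function. So $b=(\tilde\psi-\psi^+)\circ\Log$ is bounded, and $\omega=\bar T_{\psi^+}+dd^cb$ is a K\"ahler form on $\T$ with bounded local potentials on $\Th$. By Theorem \ref{thm:action},
\begin{equation}\label{eq:u}
\lambda^{-1}f^*\omega=\omega+dd^cu,\qquad u:=\lambda^{-1}(u_{\psi^+}+b\circ f)-b-C\leq0.
\end{equation}
The function $u$ is generically smooth. It is bounded away from $I^+$ and has at worst logarithmic singularities there.

For a generically smooth form $\theta$, we regard $\theta\wedge T$ as a measure on a Zariski open set where $\theta$ is smooth. The choice of set does not matter, because $T$ charges no curve. If $S$ is a generically smooth positive closed current on $\bP^2$, then
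\begin{equation}\label{eq:bezout}
\int S\wedge T\leq\deg S\cdot\deg T.
\end{equation}
To see this, smooth $S$ by averaging over automorphisms of $\bP^2$ near the identity and apply Fatou's lemma. In particular $0<\int\omega\wedge T<\infty$, and we rescale $T$ so that this mass is $1$. As $f$ is a finite covering between Zariski open sets and $f_*T=\lambda T$, we have
\begin{equation}\label{eq:change}
\int f^*\theta\wedge T=\lambda\int\theta\wedge T
\end{equation}
whenever $\theta$ is positive or $\theta\wedge T$ has finite mass.

Let $J$ be the operator on real $1$-forms for which $Jd\phi=d^c\phi$. For a generically smooth $1$-form $\xi$ or function $\phi$, define
$$
\en{\xi}^2=\int\xi\wedge J\xi\wedge T,\qquad\en{\phi}=\en{d\phi}.
$$
By the Cauchy--Schwarz inequality, $\xi\wedge J\xi'\wedge T$ has mass at most $\en{\xi}\en{\xi'}$. By \eqref{eq:change}, $\en{f^*\xi}=\lambda^{1/2}\en{\xi}$.

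\begin{lem}\label{lem:stokes}
\begin{enumerate}
\item On any Zariski open set $U$ there are smooth, compactly supported functions $\chi_j:U\to[0,1]$ increasing to $1$ with $\en{\chi_j}\to0$.
\item If $\en{\xi}<\infty$ and $d\xi\wedge T$ has finite mass, then $\int d\xi\wedge T=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $U=\bP^2\setminus\{Q=0\}$ with $Q$ homogeneous of degree $k$, scaled so that $\phi=\log(|Q(z)|/\|z\|^k)\leq-1$. On $U$ we have $dd^c\phi=-k\fs$, so $\rho=\log(-\phi)\geq0$ satisfies
$$
d\rho\wedge d^c\rho\leq k\fs-dd^c\rho.
$$
The right side extends to a positive closed current on $\bP^2$, so $\en{\rho}<\infty$ by \eqref{eq:bezout}. Take $\chi_j=\chi(\rho/j)$, where $\chi$ is smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\en{\chi_j}\leq C/j$. For (2), choose $U$ on which $\xi$ is smooth. Then
$$
\Big|\int\chi_j\,d\xi\wedge T\Big|=\Big|\int d\chi_j\wedge\xi\wedge T\Big|\leq C\en{\chi_j}\en{\xi}\to0.\qedhere
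$$
\end{proof}

For $M>0$, fix a smooth, convex, non-decreasing function $\theta_M$ with $\theta_M(t)=t$ for $t\geq-M$ and $\theta_M$ constant on $(-\infty,-M-1]$. Put $u_M=\theta_M\circ u$. Then $u\leq u_M\leq0$, and $\omega+dd^cu_M\geq0$ because $0\leq\theta_M'\leq1$.

\begin{thm}\label{thm:energy}
We have $\int|u|\,\omega\wedge T<\infty$ and $\en{u}<\infty$.
\end{thm}

\begin{proof}
For each $p\in I^+$, choose a local coordinate $z$ centered at $p$ and a cutoff function $\chi_p$ equal to $1$ near $p$ and supported in $\{\|z\|<1/2\}$. Put $a_p=-\chi_p\log\|z\|$. Then $|u|\leq a:=C(1+\sum_pa_p)$. We first show that
\begin{equation}\label{eq:a}
\en{a}<\infty\quad\text{and}\quad\int a\,\omega\wedge T<\infty.
\end{equation}
Let $\omega_0=dd^c\|z\|^2$. A local potential for $T$ is subharmonic in a ball of $\R^4$, with Riesz measure proportional to $\omega_0\wedge T$, and it is finite at $p$. By the Riesz representation formula, $\|z\|^{-2}$ is locally integrable for $\omega_0\wedge T$. This gives $\en{a_p}<\infty$. Next, the functions $a_{p,\epsilon}=-\frac12\chi_p\log(\|z\|^2+\epsilon)$ increase to $a_p$ as $\epsilon$ decreases to $0$, and $\pm dd^ca_{p,\epsilon}\leq C\|z\|^{-2}\omega_0$. If $\varphi$ is a bounded local potential for $\omega$, then $dd^c(\varphi T)$ is a positive measure equal to $\omega\wedge T$ on $\T$. So for small $\epsilon$,
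$$
\int a_{p,\epsilon}\,\omega\wedge T\leq\int\varphi\,dd^ca_{p,\epsilon}\wedge T\leq C.
$$
This proves \eqref{eq:a}, and with it the first assertion.

Now put $a_M=-\theta_M\circ(-a)$ and $\phi=u_M+a_M$, so that $0\leq\phi\leq\min\{a,M+1\}$ and $\en{a_M}\leq\en{a}$. Take $\chi_j$ from Lemma \ref{lem:stokes} on a set where $u$ is smooth, and let $Y=\en{\chi_j\,du_M}<\infty$. Integrating by parts in
$$
0\leq\int\chi_j^2\,\phi\,(\omega+dd^cu_M)\wedge T
$$
and applying the Cauchy--Schwarz inequality gives
$$
Y^2\leq\int a\,\omega\wedge T+\big(\en{a}+2(M+1)\en{\chi_j}\big)Y.
$$
Letting $j\to\infty$ and then $M\to\infty$, we obtain $\en{u}\leq\en{a}+(\int a\,\omega\wedge T)^{1/2}$.
\end{proof}

\section{Equilibrium measure: construction}\label{sec:measure}

Set $\omega_k=\lambda^{-k}f^{k*}\omega$ and $\mu_k=\omega_k\wedge T$. By \eqref{eq:change}, $f_*\mu_{k+1}=\mu_k$. So each $\mu_k$ is a probability measure on $\T$ that charges no curve.

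\begin{thm}\label{thm:measure}
The measures $\mu_k$ converge weakly to an $f$-invariant probability measure $\mu$ on $\T$ that charges no curve. For every bounded, generically smooth function $\phi$,
\begin{equation}\label{eq:rate}
\Big|\int\phi\,d\mu-\int\phi\,d\mu_k\Big|\leq C\lambda^{-k/2}\en{\phi}.
\end{equation}
Moreover, $u\in L^1(\mu)$ and $\sup_k\int|u|\,d\mu_k<\infty$.
\end{thm}

\begin{proof}
We may assume $\en{\phi}<\infty$. By \eqref{eq:u}, $\omega_{k+1}-\omega_k=\lambda^{-k}dd^c(u\circ f^k)$. Lemma \ref{lem:stokes}(2), applied to $\xi=\phi\,d^c(u\circ f^k)$, gives
$$
\Big|\int\phi\,d\mu_{k+1}-\int\phi\,d\mu_k\Big|=\lambda^{-k}\Big|\int d\phi\wedge d^c(u\circ f^k)\wedge T\Big|\leq\lambda^{-k/2}\en{u}\en{\phi}.
$$
Summing, we get \eqref{eq:rate} with $\mu_l$ in place of $\mu$ for any $l\geq k$. In particular $\int\phi\,d\mu_k$ converges for each test function $\phi$ on $\T$. If $U$ is Zariski open and the $\chi_j$ are as in Lemma \ref{lem:stokes}, then
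$$
\sup_k\int(1-\chi_j)\,d\mu_k\leq\int(1-\chi_j)\,d\mu_0+C\en{\chi_j}\to0\quad\text{as }j\to\infty.
$$
So the sequence is tight on every $U$. Hence it converges to a probability measure $\mu$ with $\mu(U)=1$ for all $U$, and $\int\phi\,d\mu_k\to\int\phi\,d\mu$ for every bounded, generically continuous $\phi$. This gives \eqref{eq:rate}, and it gives invariance because $f_*\mu_{k+1}=\mu_k$.

Finally, taking $\phi=u_M$ bounds both $\int|u_M|\,d\mu_k$ and $\int|u_M|\,d\mu$ by $\int|u|\,d\mu_0+C\en{u}$. Let $M\to\infty$.
\end{proof}

\begin{rem}
Although we do not need this, $\mu$ is the measure $T^*\wedge T_*$ of \cite{DR2}. Up to scale, $T=T_*$, and the $\omega_k$ have locally bounded potentials on $\T$ that decrease to a potential for $T^*$. The latter is continuous on $\T$ by \cite[Theorem 5.1]{DR2}, so the Bedford--Taylor convergence theorem applies.
\end{rem}

\section{Equilibrium measure: dynamics}\label{sec:dynamics}

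\subsection{Mixing}
Fix a smooth, compactly supported function $\beta:\T\to[0,1]$, and define currents $R_n=\lambda^{-n}f^n_*(\beta T)$ on $\T$ by
$$
\int\theta\wedge R_n=\lambda^{-n}\int\beta\,f^{n*}\theta\wedge T.
$$
By \eqref{eq:change}, $0\leq R_n\leq T$.

\begin{lem}\label{lem:Rn}
For each $j\geq0$ and each bounded continuous function $\alpha$ on $\T$,
$$
\lim_{n\to\infty}\int\alpha\,\omega_j\wedge R_n=\int\alpha\,d\mu_j\int\beta\,d\mu.
$$
\end{lem}

\begin{proof}
Let $\zeta$ be a real test $1$-form on $\T$. Lemma \ref{lem:stokes}(2), applied to $\beta f^{n*}\zeta$, gives
$$
\Big|\int d\zeta\wedge R_n\Big|=\lambda^{-n}\Big|\int d\beta\wedge f^{n*}\zeta\wedge T\Big|\leq C\lambda^{-n/2}.
$$
So every limit point of $(R_n)$ is closed and bounded by $T$. Its extension by zero to $\Th$ is closed by the Skoda--El Mir theorem.

Suppose that $R_{n_i}\to S_0$. Passing to a subsequence, we may assume that $R_{n_i-k}\to S_k$ for every $k$. Then $f_*S_{k+1}=\lambda S_k$ on a Zariski open set over which $f$ is a covering. The equality holds everywhere, since both sides are bounded by $\lambda T$ and so charge no curve. By Theorem \ref{thm:rigid}, $S_0=cT$ for some $c$.

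The measures $\omega_j\wedge R_n$ are all bounded by $\mu_j$, so they are tight on a Zariski open set where $\omega_j$ is smooth. Therefore $\int\alpha\,\omega_j\wedge R_{n_i}\to c\int\alpha\,d\mu_j$. Taking $\alpha=1$ and $j=0$ shows that $c=\lim\int\beta\,d\mu_{n_i}=\int\beta\,d\mu$, whatever the subsequence.
\end{proof}

\begin{thm}\label{thm:mixing}
The measure $\mu$ is mixing.
\end{thm}

\begin{proof}
Let $\alpha,\beta:\T\to[0,1]$ be smooth and compactly supported. Such functions span a dense subspace of $L^2(\mu)$. The function $\phi=(\alpha\circ f^n)\beta$ satisfies $\en{\phi}\leq C\lambda^{n/2}$, and $\int\phi\,d\mu_{n+j}=\int\alpha\,\omega_j\wedge R_n$. So \eqref{eq:rate} with $k=n+j$ gives
$$
\Big|\int(\alpha\circ f^n)\beta\,d\mu-\int\alpha\,\omega_j\wedge R_n\Big|\leq C\lambda^{-j/2},
$$
with $C$ independent of $n$ and $j$. Let $n\to\infty$ using Lemma \ref{lem:Rn}, and then let $j\to\infty$. We obtain $\int(\alpha\circ f^n)\beta\,d\mu\to\int\alpha\,d\mu\int\beta\,d\mu$.
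\end{proof}

\subsection{Entropy}

\begin{thm}\label{thm:entropy}
We have $h_\mu(f)\geq\log\lambda$.
\end{thm}

Fix $\epsilon>0$, a compact set $K\subset\T$ with $\mu(K)>1-\epsilon$, and a compact neighborhood $K'\subset\T$ of $K$. Let $B(a,r)$ denote a Euclidean ball in $\C^2$. Call it \emph{$m$-good} if $a\in K$ and $f^m$ maps $B(a,3r)$ holomorphically into $K'$.

\begin{lem}\label{lem:good}
For all large $m$, the centers of the $m$-good balls of radius $r_m=\exp(-e^{\epsilon m})$ contain a compact set of $\mu$-measure greater than $1-3\epsilon$.
\end{lem}

\begin{proof}
Let $H=1+\|\Log\|$. Since the $\gamma_E$ are bounded below, the definition of $u_{\psi^+}$ gives
$$
\psi^+\circ A\circ\Log\leq\psi^+\circ\Log\circ f+\lambda|u|+C.
$$
Hence $H\leq C(1+|u|)\,H\circ f$, and $\log H-\log H\circ f$ is bounded above by the $\mu$-integrable function $C+|u|$. By Birkhoff's theorem, $\frac1n\log H\circ f^n$ has a limit in $(-\infty,\infty]$ almost everywhere. By invariance it tends to $0$ in measure, so the limit is $0$. Thus for large $m$ there is a compact set of measure greater than $1-3\epsilon$ whose points $a$ satisfy
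$$
a\in K,\qquad f^m(a)\in K,\qquad H(f^j(a))\leq e^{\epsilon m/2}\quad\text{for }0\leq j<m.
$$

As a self-map of $\bP^2$, $f$ has no indeterminacy in $\T$. By the Nullstellensatz, a homogeneous lift $\tilde f$ satisfies $\|\tilde f(z)\|\geq C^{-1}|z_0z_1z_2|^C$ on the unit sphere. So, in the Fubini--Study metric, $f$ is holomorphic and $e^{CH(x)}$-Lipschitz on the ball of radius $e^{-CH(x)}$ about any $x\in\T$. For $a$ as above and $\Lambda=\exp(Cme^{\epsilon m/2})$, it follows that $f^m$ is holomorphic and $\Lambda$-Lipschitz on the ball of radius $1/\Lambda$ about $a$. Since $\Lambda r_m\to0$, the lemma follows.
\end{proof}

Let $\cS$ be the set of generically defined positive forms $S=\omega+dd^cw$, where $w$ is generically smooth and $-1\leq w\leq0$. Each extends to a positive closed current on $\bP^2$ with the same degree as $\omega$. So by \eqref{eq:bezout},
\begin{equation}\label{eq:mass}
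\int S\wedge T\leq C\quad\text{for all }S\in\cS.
\end{equation}
Put $G_m=\sum_{j<m}\lambda^{-j}u\circ f^j\leq0$, so that $\omega_m=\omega+dd^cG_m$. Inequalities between forms below are understood generically.

\begin{lem}\label{lem:glue}
There are constants $C_K\geq1$ and $r_K>0$, depending only on $K$ and $K'$, such that the following hold for all $m\geq1$ and $S\in\cS$.
\begin{enumerate}
\item There is $S'\in\cS$ with $f^{m*}S\leq\lambda^m(2+|G_m|)^2S'$.
\item For each $m$-good ball $B(a,r)$ with $r<r_K$, there is $S'\in\cS$ with $f^{m*}S\leq C_K|\log r|\,S'$ on $B(a,r)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $S=\omega+dd^cw$. For (1), we have $f^{m*}S=\lambda^m(\omega+dd^c\phi)$, where
$$
\phi=G_m+\lambda^{-m}w\circ f^m-1\quad\text{and}\quad1\leq-\phi\leq2+|G_m|.
$$
The function $w'=-1-1/\phi$ takes values in $[-1,0]$ and satisfies $dd^cw'\geq\phi^{-2}dd^c\phi$. So $S'=\omega+dd^cw'\geq\phi^{-2}(\omega+dd^c\phi)$, as required.

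For (2), fix a cutoff function $\chi:\C^2\to[0,1]$ equal to $1$ near $0$ and supported in a small ball. Since $\omega$ is K\"ahler on $\T$, there is $c\in(0,1)$ such that for all $a\in K$ the function
$$
\phi_a(x)=c\,\chi(x-a)\log\|x-a\|\leq0
$$
satisfies $\omega+dd^c\phi_a\geq0$. Choose $r_K<e^{-2}$ so that $\chi=1$ on $B(0,3r_K)$.

On $B(a,3r)$, the function $\varphi=(\tilde\psi\circ\Log+w)\circ f^m$ is a potential for $f^{m*}S$, and $|\varphi|\leq M:=1+\max_{K'}|\tilde\psi\circ\Log|$. Put
$$
\varphi'=c\Big(\log r+\frac12+\frac{\varphi}{4M}\Big).
$$
Then $\varphi'\geq\phi_a+c/4$ on $B(a,r)$. Since $\log3>1$, we also have $\varphi'\leq\phi_a-c/4$ near $\partial B(a,3r)$. Define $\phi$ to be $\phi_a$ outside $B(a,3r)$, and inside to be a regularized maximum of $\phi_a$ and $\varphi'$ that agrees with the maximum where they differ by at least $c/4$. Then $\phi$ is generically smooth, $\omega+dd^c\phi\geq0$, $\log r\leq\phi\leq0$, and $\phi=\varphi'$ on $B(a,r)$. So $S'=\omega+dd^c\phi/|\log r|$ belongs to $\cS$, and (2) holds with $C_K=4M/c$.
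\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
Take $m$ large. Cover the compact set from Lemma \ref{lem:good} by finitely many balls $B_1,\dots,B_N$ with $\mu$-null boundaries, each contained in an $m$-good ball of radius $r_m$. Let $P_i=B_i\setminus\bigcup_{j<i}B_j$, and let $P_0$ be the rest of $\T$. This defines a partition $\cP$ with $\mu(P_0)<3\epsilon$. Put $\cP^n=\bigvee_{i<n}f^{-mi}\cP$ and
$$
\kappa=\lambda^m(2+|G_m|)^2\ \text{ on }P_0,\qquad\kappa=C_Ke^{\epsilon m}\ \text{ elsewhere}.
$$
By Lemma \ref{lem:glue}, for each $P\in\cP$ and $S\in\cS$ there is $S'\in\cS$ with $f^{m*}S\leq\kappa S'$ on $P$.

Let $Q$ be an atom of $\cP^n$. Start from $S=\omega$ and apply this $n$ times, going backward along the itinerary of $Q$. We obtain $S_Q\in\cS$ with
$$
f^{mn*}\omega\leq\Big(\prod_{i<n}\kappa\circ f^{mi}\Big)S_Q\quad\text{on }Q.
$$
Write $\nu=\mu_{mn}$ and $W=\lambda^{mn}/\prod_{i<n}\kappa\circ f^{mi}$. Wedging with $T$ and using \eqref{eq:mass} gives $\int_QW\,d\nu\leq C$ for every $Q$. If $Q(x)$ denotes the atom containing $x$, Jensen's inequality then gives
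$$
\int\log\big(W(x)\,\nu(Q(x))\big)\,d\nu(x)\leq\log\sum_Q\nu(Q)\int_QW\,d\nu\leq\log C.
$$
Since $f^{mi}_*\mu_{mn}=\mu_{m(n-i)}$, this says that the entropy of the partition satisfies
\begin{equation}\label{eq:lower}
H_{\mu_{mn}}(\cP^n)\geq mn\log\lambda-\sum_{i=1}^n\int\log\kappa\,d\mu_{mi}-\log C.
\end{equation}

For $k\geq m$, Theorem \ref{thm:measure} gives $\int|G_m|\,d\mu_k=\sum_{j<m}\lambda^{-j}\int|u|\,d\mu_{k-j}\leq C$, with $C$ independent of $m$ and $k$. Also $\mu_k(P_0)\to\mu(P_0)$. Hence
\begin{equation}\label{eq:cost}
\limsup_{k\to\infty}\int\log\kappa\,d\mu_k\leq3\epsilon m\log\lambda+\epsilon m+\log C_K+C.
\end{equation}

It remains to pass from $\mu_k$ to $\mu$. For fixed $q$, subadditivity of entropy gives
$$
H_{\mu_{mnq}}(\cP^{nq})\leq\sum_{i=1}^nH_{\mu_{miq}}(\cP^q).
$$
The terms on the right tend to $H_\mu(\cP^q)$ as $i\to\infty$, because the atoms of $\cP^q$ have $\mu$-null boundaries in a Zariski open set. Divide by $nq$ and let $n\to\infty$. By \eqref{eq:lower} and \eqref{eq:cost},
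$$
\frac1qH_\mu(\cP^q)\geq(1-3\epsilon)m\log\lambda-\epsilon m-\log C_K-C.
$$
As $q\to\infty$, the left side tends to $h_\mu(f^m,\cP)\leq m\,h_\mu(f)$. Divide by $m$, let $m\to\infty$, and then let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Regard $\mu$ as a measure on $\Th$. Theorems \ref{thm:measure} and \ref{thm:mixing} give conclusions (1) and (2). The topological entropy of $f$ is that of the shift on the closure in $(\bP^2)^{\mathbf N}$ of the set of orbits that avoid indeterminacy. Since $\mu$ charges no curve, it lifts to this compact space, and the variational principle gives $h_\mu(f)\leq\htop(f)$. By \cite[Th\'eor\`eme 1]{DS}, every dominant plane rational map satisfies $\htop(f)\leq\log\max\{\lambda_1(f),\lambda_2(f)\}$. Together with Theorem \ref{thm:entropy}, this yields
$$
\log\lambda\leq h_\mu(f)\leq\htop(f)\leq\log\lambda.\qedhere
$$
\end{proof}

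\end{document}
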